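# Which resolvent rings exist?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discriminant algebra is the resolvent of a ring of rank $n$ attached to the alternating group. We determine all subgroups of the symmetric group that have such a resolvent, in every rank and over arbitrary base rings. For general algebras there are exactly four. We also give the complete list for Gorenstein algebras. It includes a flat Galois closure in ranks 4 and 5 and, in characteristic zero, exceptional resolvents of degrees 10 and 20 in rank 6. The same tools characterize the discriminant algebra in every rank and prove Biesel's conjecture on towers.

## 1. Introduction

Rings are commutative. An $R$-algebra $A$ has *rank $n$* if it is locally free of rank $n$. It is *Gorenstein* if $\operatorname{Hom}_R(A,R)$ is an invertible $A$-module. We write $\mathfrak S_n$ and $\mathfrak A_n$ for the symmetric and alternating groups, and consider subgroups up to conjugacy.

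Let $H\le\mathfrak S_n$, and let $c$ be the number of 2-cycles of a transposition acting on $\mathfrak S_n/H$. Let $k$ be $\mathbb Z$ or $\mathbb Q$.

**Definition.** An *$H$-resolvent over $k$* assigns to each $k$-algebra $R$ and each $R$-algebra $A$ of rank $n$ an $R$-algebra $F(A)$ of rank $[\mathfrak S_n:H]$. The assignment must be a morphism of fibered categories, that is, compatible with isomorphisms and base change. It must also satisfy:

- **(R1)** For étale $A$, $F(A)$ is naturally the algebra given by Galois theory, namely the functions on $\operatorname{Isom}(\{1,\dots,n\},\operatorname{Spec}A)/H$.
- **(R2)** For monogenic $A$, the discriminant ideals satisfy $\operatorname{disc}F(A)=(\operatorname{disc}A)^c$.

A *Gorenstein $H$-resolvent* is the same, but defined only for Gorenstein $A$.

The exponent $c$ is the smallest possible. Condition (R2) says that on the generic polynomial, $F$ gives the ring of $H$-invariant polynomials in the roots (Lemma 2.3).

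### Previous results

The discriminant algebras of Rost (for $n=3$), Loos [Lo] and Biesel–Gioia [BG1] are $\mathfrak A_n$-resolvents. Biesel and Gioia [BG2] proved that they are isomorphic, and that a discriminant algebra is unique when $n\le3$. We write $\Delta$ for their construction.

Bhargava and Satriano [BS] defined a Galois closure that commutes with base change, and Biesel [Bi1] defined analogous algebras for every $H$. These need not be locally free. The closure has rank $n!$ for $n\le3$, but in rank 4 it has no natural quotient of the correct size [BS, Theorem 20].

Gorenstein quartic algebras have a cubic resolvent over any base [Bh1, Wo]. Quintic rings over $\mathbb Z$ have a sextic resolvent, of discriminant $(16\operatorname{disc}A)^3$ [Bh2]. The classical double-point construction (cf. [Kl]) gives resolvents for ordered and unordered pairs of points. Resolvents of covers of $\mathbb P^1$, where flatness is automatic, are studied in [CVZ].

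To my knowledge, a classification was known only for monogenic algebras, where it is the theorem of Blum-Smith and Marques [BM] recalled below.

### New results

**Theorem 1.** *Let $n\ge3$ and $k=\mathbb Z$ or $\mathbb Q$. An $H$-resolvent over $k$ exists if and only if $H$ is $\mathfrak S_n$, $\mathfrak A_n$, $\mathfrak S_{n-1}$ or $\mathfrak A_{n-1}$.*

Put $E=(\mathfrak S_3\wr\mathfrak S_2)\cap\mathfrak A_6$, a group of order 36. Write $C_m$ for the group generated by an $m$-cycle, and $F_{20}$ for the Frobenius group in $\mathfrak S_5$.

**Theorem 2.** *Let $n\ge4$. A Gorenstein $H$-resolvent over $\mathbb Q$ exists if and only if one of the following holds:*

1. *$n\le5$;*
2. *$H\supseteq\mathfrak A_{n-2}$;*
3. *$n=6$ and $H$ is $\mathfrak S_3\wr\mathfrak S_2$ or $E$.*

*Over $\mathbb Z$ the list is the same, with exactly six groups removed:*
$$C_4\le\mathfrak S_4,\qquad C_4,\ C_5,\ F_{20}\le\mathfrak S_5,\qquad \mathfrak S_3\wr\mathfrak S_2,\ E\le\mathfrak S_6 .$$

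In particular, Gorenstein algebras have a resolvent for $H=1$, a flat Galois closure, exactly when $n\le5$. A functorial sextic resolvent of Gorenstein quintic algebras cannot have discriminant $(\operatorname{disc}A)^3$ over all base rings. For $n\ge7$, the only resolvents of Gorenstein algebras come from points, pairs of points and orientations.

Recall from [BG2] that a *discriminant algebra* $D$ assigns a quadratic algebra $D(A)$ to each $A$ of rank $n$, compatibly with isomorphisms and base change. It comes with a natural isomorphism $D(A)/R\cong\bigwedge^nA$ identifying discriminants. Isomorphisms of discriminant algebras must respect this identification.

Throughout, "norm-preserving" means norm-preserving after every base change. Call $D$ *functorial* if it extends, compatibly with base change, to a functor that sends norm-preserving homomorphisms $\psi$ to norm-preserving homomorphisms inducing $\bigwedge^n\psi$. A *resolvent map* for such a $D$ is a natural map of sets $A^n\to D(A)$ lifting the wedge product. The construction $\Delta$ is functorial and has a resolvent map, as its formula in §4 shows.

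**Theorem 3.** *Let $D$ be a discriminant algebra in any rank $n\ge2$.*

*(a) On local complete intersection algebras, over arbitrary rings, $D$ is uniquely isomorphic to $\Delta$.*

*(b) If $D$ is functorial, the same holds on all algebras over rings without 2-torsion.*

*(c) If $D$ is functorial and admits a resolvent map, there is a unique isomorphism of functors $D\cong\Delta$ on all algebras over all rings.*

I do not settle whether the extra hypotheses in (c) can be dropped for $n\ge4$.

The last theorem was proved for étale algebras by Waterhouse [Wa] and conjectured in general by Biesel [Bi2]. The norm functor and the product $*$ are recalled in §6.

**Theorem 4.** *Let $B$ have rank $n\ge2$ over $R$, and let $C$ have rank $m\ge2$ over $B$. There is a canonical isomorphism*
$$\Delta(C/R)\cong\Delta(B/R)^{*m}*\operatorname{Nm}_{B/R}\Delta(C/B).$$

### Results used

- **(F1)** Over an algebraically closed field there are finitely many isomorphism classes of algebras of rank at most 6 [Po].
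- **(F2)** Over $\mathbb C$, every algebra of rank at most 7 is a limit of étale algebras [CEVV].
- **(F3)** A Gorenstein ideal of grade 3 in a noetherian local ring is generated by the submaximal Pfaffians of an alternating matrix, and is resolved by the Pfaffian complex [BE]. By lifting the matrix, finite Gorenstein algebras of embedding dimension at most 3 are unobstructed.
- **(F4)** The ring $\kappa[x_1,\dots,x_n]^H$ is Cohen–Macaulay for every field $\kappa$ if and only if $H$ is generated by transpositions, double transpositions and 3-cycles [BM].
- **(F5)** Every transitive subgroup of $\mathfrak A_6$ contains a conjugate of $E$, or of $\mathfrak A_4$ acting on the six edges of a tetrahedron. This follows from the list of transitive groups of degree 6 [DM].

## 2. Tensors and a splitting principle

We work locally on $R$, so $A$ may be assumed free. Put
$$T^j=A^{\otimes j},\qquad \Gamma^j=(T^j)^{\mathfrak S_j},\qquad \Lambda^j={\textstyle\bigwedge^j}A,\qquad L=\Lambda^n,$$
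and let $\pi:T^n\to L$ be the projection. Since $\mathfrak S_j$ permutes a basis of $T^j$, invariants of subgroups commute with base change.

The kernel of $T^j\to\Lambda^j$ is the sum of the submodules $(T^j)^\tau$ over all transpositions $\tau$. Hence $\Lambda^j$ is a $\Gamma^j$-module. In particular, $\Gamma^n$ acts on the invertible module $L$ through a homomorphism $\Phi:\Gamma^n\to R$. This is the Ferrand homomorphism [Fe], with $\Phi(a^{\otimes n})=\operatorname{Nm}(a)$.

For a $\Gamma^n$-module $X$, put $[X]=X\otimes_{\Gamma^n}R$. Following [Bi1], define
$$F_H(A)=[(T^n)^H],\qquad G(A)=[T^n].$$
The algebra $G(A)$ is the Bhargava–Satriano closure. It is universal among $R$-algebras $R'$ carrying a *full set of sections*. This means homomorphisms $\phi_1,\dots,\phi_n:A\to R'$ such that $\phi_1\otimes\dots\otimes\phi_n$ restricts to $\Phi$ on $\Gamma^n$. Equivalently, $A\otimes R'\to R'^n$ is norm-preserving [BS, Bi1].

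**Lemma 2.1 (splitting principle).** *Locally on $R$, the map $R\to G(A)$ has an $R$-linear retraction. In particular it is injective.*

*Proof.* The map $\pi$ factors through $G(A)$. Choose $z$ such that $\pi(z)$ generates $L$. Then $g\mapsto\pi(gz)/\pi(z)$ is a retraction. ∎

This functional on the closure also appears in notes of Geraschenko [Ge]. The idea of dividing by the radical of $\pi(xy)$, used in §5, comes from the work of Garsia and Haiman; see [Ha].

Let $X=X_1\otimes\dots\otimes X_s$, where each $X_i$ is $\Gamma^{\mu_i}$ or $\Lambda^{\mu_i}$ and $\sum\mu_i=n$. Let $X^\vee$ be obtained by interchanging $\Gamma$ and $\Lambda$. Multiplying representatives in $T^n$ defines a pairing
$$[X]\times[X^\vee]\to L,\qquad\langle x,y\rangle=\pi(xy).$$

**Lemma 2.2.** *The ring $\Gamma^j\otimes\Gamma^{n-j}$ is generated by $\Gamma^j\otimes1$ and $\Gamma^n$. The maps*
$$\Lambda^j\to[\Lambda^j\otimes\Gamma^{n-j}]\to\operatorname{Hom}(\Lambda^{n-j},L),$$
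*given by $x\mapsto x\otimes1$ and by pairing with $1\otimes\Lambda^{n-j}$, are isomorphisms.*

*Proof.* For a basis $e_i$ of $A$, put $u=1+\sum t_ie_i\in A[[t_1,\dots,t_n]]$. The coefficients of $u^{\otimes(n-j)}$ span $\Gamma^{n-j}$, and
$$1\otimes u^{\otimes(n-j)}=u^{\otimes n}\cdot\bigl((u^{-1})^{\otimes j}\otimes1\bigr).$$
This proves the first assertion, and hence the surjectivity of the first map. The composite of the two maps is the perfect wedge pairing. ∎

Let $Y=\prod\mathfrak S_{\mu_i}\ne1$ be a Young subgroup, and put $Y^+=Y\cap\mathfrak A_n$. Write $\Gamma^\mu=\bigotimes\Gamma^{\mu_i}$, $\Lambda^\mu=\bigotimes\Lambda^{\mu_i}$ and $\gamma_Y(z)=\sum_{\sigma\in Y^+}\sigma z$. There is an exact sequence of $\Gamma^\mu$-modules
$$0\to\Gamma^\mu\to(T^n)^{Y^+}\xrightarrow{\ \partial\ }\Lambda^\mu\to0,\qquad \partial\gamma_Y(z)=\text{the class of }z. \tag{1}$$
Indeed, a non-free $Y$-orbit of basis tensors is a single $Y^+$-orbit, while a free one splits into two.

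Put $\lambda=\pi\partial$. For $x\in(T^n)^{Y^+}$, $b\in\Gamma^\mu$ and $z\in T^n$, we have
$$\lambda(bx)=\langle b,\partial x\rangle,\qquad\lambda(x\,\gamma_Y(z))=\pi(xz). \tag{2}$$

Let $R_0\subset k[x_1,\dots,x_n]$ be the ring of symmetric polynomials, and let $A_0=R_0[x_1]$. Every monogenic algebra of rank $n$ is a base change of $A_0$.

**Lemma 2.3.** *Given (R1), condition (R2) is equivalent to $F(A_0)=k[x_1,\dots,x_n]^H$.*

*Proof.* By (R1), $F(A_0)$ is an $R_0$-order with integral closure $k[x]^H$. Both are reflexive, and they agree away from the discriminant, which is a prime of $R_0$. At this prime the residue characteristic is zero and inertia is generated by a transposition. So the discriminant of the maximal order has valuation $c$. Thus the two orders agree exactly when (R2) holds. ∎

**Lemma 2.4.** *Suppose that for every algebra $A$, or every Gorenstein algebra $A$, we are given a quotient algebra $F(A)$ of $F_H(A)$ of rank $[\mathfrak S_n:H]$. Suppose isomorphisms and base-change maps carry the defining ideals into one another. Then $F$ is a resolvent.*

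*Proof.* The base-change maps are surjections between locally free modules of equal rank, so they are isomorphisms.

For $A=R^n$, the ring $T^n$ consists of the functions on self-maps of $\{1,\dots,n\}$, and $\Phi$ is evaluation on the bijections. This gives (R1), by descent.

The roots $x_i$ form a full set of sections of $A_0$, so they give a map $F_H(A_0)\to k[x]^H$. It is surjective because orbit sums of monomials lift, and it is generically an isomorphism. Hence $k[x]^H$ and $F(A_0)$ both equal $F_H(A_0)$ modulo torsion. ∎

## 3. Nonexistence

Call $\kappa[\epsilon]/(\epsilon^2)\times\kappa^{r-2}$ *simply ramified*.

**Lemma 3.1.** *Let $A$ be a non-étale finite algebra over an algebraically closed field $\kappa$. Then $\dim\operatorname{Aut}A\ge1$, and equality implies that $A$ is simply ramified.*

*Proof.* A local factor of embedding dimension $e$ has at least an $e$-dimensional family of automorphisms $1+d$, with $d\in\operatorname{Hom}(\mathfrak m/\mathfrak m^2,\text{socle})$. The automorphism group of $\kappa[x]/(x^j)$ has dimension $j-1$. ∎

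Let $V_\nu$ be the irreducible representation attached to a partition $\nu$. Put $M=\mathbb C^{\mathfrak S_n/H}$.

**Proposition 3.2.** *(a) If $n\ge4$ and an $H$-resolvent over $\mathbb Q$ exists, then $M|_{\mathfrak S_4}$ does not contain $V_{(2,2)}$.*

*(b) If $n\ge6$ and a Gorenstein $H$-resolvent over $\mathbb Q$ exists, then $M|_{\mathfrak S_6}$ contains neither $V_{(3,3)}$ nor $V_{(2,2,2)}$.*

*Proof.* Put $r=4$ in (a) and $r=6$ in (b). Suppose a forbidden representation $W$ occurs, and let $\theta$ be an $\mathfrak S_r$-equivariant projector of $M$ onto a copy of $W$. By (R1), $\theta$ defines a natural idempotent endomorphism of the module $F(A\times R^{n-r})$, for $A$ étale of rank $r$ over a $\mathbb C$-algebra $R$.

*Step 1: a vector bundle with monodromy $W$.* Consider the variety of unital commutative associative multiplications on $\mathbb C^r$. In case (b), keep only the Gorenstein ones. Let $O=\mathrm{GL}_r/\mathfrak S_r$ be the orbit of the split algebra, and let $Z$ be the normalization of its closure. Let $\mathcal A$ be the tautological algebra on $Z$. Then $\mathcal F=F(\mathcal A\times\mathcal O^{n-r})$ is a $\mathrm{GL}_r$-equivariant vector bundle, and $\theta$ acts on $\mathcal F|_O$.

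We claim that $\theta$ extends to $Z$. By normality, it suffices to check this at codimension-one points outside $O$. By (F1) and Lemma 3.1, $\mathcal A$ is simply ramified at such a point. Over the completed strict henselization, $\mathcal A\times\mathcal O^{n-r}$ is therefore a base change of the $\mathbb C[[t]]$-algebra
$$A_t=\mathbb C[[\sqrt t]]\times\mathbb C[[t]]^{n-2}.$$
This algebra is monogenic, so $F(A_t)$ has discriminant $t^c$ and is the maximal order. That is,
$$F(A_t)=\bigl(M\otimes\mathbb C[[\sqrt t]]\bigr)^\tau,$$
where $\tau=(12)$ also changes the sign of $\sqrt t$. Since $\theta$ commutes with $\tau$, it preserves this lattice. This proves the claim.

Thus $\mathcal E=\theta\mathcal F$ is an equivariant vector bundle on $Z$, with fiber $W$ at the split algebra.

*Step 2: a symmetric degeneration.* Decompose $\mathbb C^r=\bigoplus U_i$, with $U_0=\mathbb C\cdot1$, as follows.

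- For $r=4$, let $U_1$ be the space of vectors with sum zero. Put $\Sigma=\mathfrak S_4$ and $K=\mathrm{GL}(U_1)$.
- For $r=6$, let $U_1=\{(a_1,\dots,a_5,0):\sum a_i=0\}$ and $U_2=\mathbb C\cdot(0,\dots,0,1)$. Put $\Sigma=\mathfrak S_5$ and $K=\mathrm O(U_1)$, for the form $\sum a_ib_i$.

Let $K$ act trivially on the other summands. In both cases $\Sigma\subset K\subset\mathrm{GL}_r$ and $K=K^0\Sigma$, where $K^0$ is the identity component.

For $a\in U_i$ and $b\in U_j$, define
$$m_t(a,b)=\sum_l t^{\,i+j-l}(ab)_l,$$
where $(ab)_l$ is the $U_l$-component of the usual product. No negative power of $t$ occurs. Each $m_t$ is fixed by $\Sigma$, and $m_t\in O$ for $t\ne0$.

For $r=4$, the multiplication $m_0$ vanishes on $U_1\times U_1$. For $r=6$, it gives a nonzero multiple of the chosen form $U_1\times U_1\to U_2$, so $m_0$ is Gorenstein. In both cases $K$ fixes $m_0$.

The curve $t\mapsto m_t$ lifts uniquely to $Z$, and the lift is pointwise fixed by $\Sigma$. Let $z$ be its value at $0$. The connected group $K^0$ acts trivially on the finite fiber of $Z$ over $m_0$. Hence $K$ fixes $z$, and $\mathcal E_z$ is a representation of $K$. The character of $\Sigma$ is constant along the curve, so $\mathcal E_z|_\Sigma\cong W|_\Sigma$.

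*Step 3: the contradiction.* The restriction $W|_\Sigma$ is $V_{(2,2)}$, $V_{(3,2)}$ or $V_{(2,2,1)}$, which is irreducible. So $\mathcal E_z$ is an irreducible representation of $\mathrm{GL}_3$ of dimension 2, or of $\mathrm O_4$ of dimension 5. The first does not exist.

An irreducible representation of $\mathrm O_4$ of odd dimension stays irreducible on $\mathrm{SO}_4=(\mathrm{SL}_2\times\mathrm{SL}_2)/\pm1$, and is stable under exchanging the factors. It is therefore $\operatorname{Sym}^a\boxtimes\operatorname{Sym}^a$, whose dimension is a square. So the second does not exist either. ∎

### The groups

The 3-cycles in $H$ generate a normal subgroup, which is the product of the alternating groups on its orbits. Call these orbits *blocks*; $H$ permutes them. By Mackey's formula, $M|_{\mathfrak S_r}$ omits $W$ exactly when $W^{H\cap\mathfrak S_I}=0$ for every $r$-subset $I$ of $\{1,\dots,n\}$.

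*Necessity in Theorem 1.* For $n=3$ every subgroup is on the list, so let $n\ge4$. A subgroup of $\mathfrak S_4$ has no invariants in $V_{(2,2)}$ exactly when it contains a 3-cycle. Thus every 4-subset has three points in one block.

Take a block with at least three points. If two points lay outside it, these and two points inside it would violate the condition. Hence $H\supseteq\mathfrak A_{n-1}$, which leaves the four stated groups.

*Necessity in Theorem 2 over $\mathbb Q$.* Let $n\ge6$, and let $I$ be a 6-subset. Since $V_{(3,3)}=V_{(2,2,2)}\otimes\operatorname{sgn}$, Proposition 3.2 says that $H\cap\mathfrak A_I$ has no invariants in $V_{(2,2,2)}$.

An outer automorphism $\alpha$ of $\mathfrak S_6$ exchanges $V_{(2,2,2)}$ and $V_{(5,1)}$. So $\alpha(H\cap\mathfrak A_I)$ is transitive. The group $E$ is the normalizer of a Sylow 3-subgroup of $\mathfrak A_6$, so $\alpha$ preserves its conjugacy class. The tetrahedral group in (F5) is generated by products of two disjoint 3-cycles, which $\alpha$ exchanges with 3-cycles. Therefore $H\cap\mathfrak A_I$ contains either the alternating group on four points or a conjugate of $E$.

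Let $b$ be a largest block, so $|b|\ge3$. If $|b|\ge n-2$, we are in case 2. Otherwise, form $I$ from three points of $b$ and any three points outside $b$. No four points of $I$ lie in one block. So $H$ contains a conjugate of $E$ supported on $I$, whose two triples must be $I\cap b$ and $I\setminus b$.

An element exchanging these triples moves the block $b$ and fixes every point outside $I$. This forces $|b|=3$. Also, any three points outside $b$ lie in one block, so the maximality of $b$ forces $n=6$. The subgroups of $\mathfrak S_6$ containing $E$ are $E$, $\mathfrak S_3\wr\mathfrak S_2$, $\mathfrak A_6$ and $\mathfrak S_6$. This gives case 3.

*The six exceptions over $\mathbb Z$.* Suppose a Gorenstein $H$-resolvent exists over $\mathbb Z$. By Lemma 2.3, $\mathbb Z[x]^H$ is locally free over $R_0$. Hence $\kappa[x]^H$ is Cohen–Macaulay for every field $\kappa$. In each of the six groups, the transpositions, double transpositions and 3-cycles generate a proper subgroup. So (F4) excludes them.

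## 4. Existence for all algebras

We have $F_{\mathfrak S_n}(A)=R$, and $F_{\mathfrak S_{n-1}}(A)=A$ by Lemma 2.2. Apply $[\,\cdot\,]$ to (1) for $Y=\mathfrak S_n$ and for $Y=\mathfrak S_1\times\mathfrak S_{n-1}$. Lemma 2.2 gives sequences
$$0\to R\to F_{\mathfrak A_n}(A)\to L\to0,$$
$$0\to A\to F_{\mathfrak A_{n-1}}(A)\to\operatorname{Hom}(A,L)\to0. \tag{3}$$
Only injectivity on the left needs proof, and it can be checked after mapping to $G(A)$. For $R$ this is Lemma 2.1. For $A$ it follows from $\pi(a\otimes y)=a\wedge y$, for $y\in T^{n-1}$.

So these algebras have ranks $2$ and $2n$. Lemma 2.4 completes the proof of Theorem 1. ∎

The algebra $F_{\mathfrak A_n}$ is $\Delta$, and its resolvent map is $\gamma_{\mathfrak S_n}$.

## 5. Existence for Gorenstein algebras

Throughout this section, $A$ is Gorenstein and $n\ge4$.

### 5.1. Removing a point

Locally choose a generator $\xi$ of $\operatorname{Hom}_R(A,R)$, and bases $e_i$, $e_i^*$ that are dual for the form $\xi(ab)$. Let $J\subset A\otimes A$ be the annihilator of the kernel of multiplication.

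The isomorphism $A\otimes A\cong\operatorname{End}_R(A)$ given by $\xi$ identifies $J$ with $\operatorname{End}_A(A)$. Hence
$$J=A\Omega\subset\Gamma^2,\qquad\Omega=\sum e_i^*\otimes e_i.$$
The $e_i^*$ generate the unit ideal. So $A'=(A\otimes A)/J$ is an algebra of rank $n-1$ over the first factor $A$. We use primes for objects attached to $A'/A$.

Let $q:T^n=(A\otimes A)^{\otimes_A(n-1)}\to T'^{\,n-1}$ be the quotient map. Wedging with $\Omega$ gives $L'\cong A\otimes L$, and composing with $\xi$ gives a map $\eta:L'\to L$. Since $\sum\xi(ae_i^*)e_i=a$, we have
$$\pi=\eta\,\pi' q. \tag{4}$$
For every $A$-module $N$, composition with $\eta$ identifies $\operatorname{Hom}_A(N,L')$ with $\operatorname{Hom}_R(N,L)$. It follows from (4) that $\Phi'q=\Phi$ on $\Gamma^n$.

The map $A\otimes A\to A'$ splits $A$-linearly. Hence $q$ is surjective on the invariants of any $H$ that fixes the first position. For such $H$, the algebra $F_H(A'/A)$ is a quotient of $F_H(A)$.

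### 5.2. Groups containing $\mathfrak A_{n-2}$

Let $Y=\mathfrak S_2\times\mathfrak S_{n-2}$ and $\mu=(2,n-2)$. We construct resolvents for the five groups between $\mathfrak A_{n-2}$ and $Y$. For $n\ge5$, the description of blocks shows that every other group containing $\mathfrak A_{n-2}$ is covered by Theorem 1. In each case we apply Lemma 2.4.

**The groups $\mathfrak S_{n-2}$ and $\mathfrak A_{n-2}$.** Take $A'$ and $U=F_{\mathfrak A_{n-2}}(A'/A)$. Sequence (3) for $A'/A$ becomes
$$0\to A'\to U\to\operatorname{Hom}_R(A',L)\to0. \tag{5}$$
The last map sends $\gamma_{\mathfrak S_{n-2}}(z)$ to $a\mapsto\pi(az)$. By (4), the functional $z\mapsto\pi(xz)$ on $T^n$ depends only on the class of $x$ in $U$.

**The group $Y$.** By Lemma 2.2, the image of $F_Y(A)$ in $A'$ is
$$B=F_Y(A)/JF_Y(A)=\Gamma^2/J=\ker(A'\to\Lambda^2).$$
It is locally free of rank $\binom n2$.

We also record that the pairing gives a split injection
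$$B\hookrightarrow\operatorname{Hom}(\Lambda^\mu,L)=\operatorname{End}(\Lambda^2). \tag{6}$$
Indeed, suppose $b\in\Gamma^2$ kills $\Lambda^2$. Then $b(a\otimes1)$ is symmetric, so $b(a\otimes1)=b(1\otimes a)$ for all $a$. Thus $b\in J$. This holds after any base change, so the injection splits.

**The group $H=\mathfrak S_2\times\mathfrak A_{n-2}$.** Sequence (1) in the last $n-2$ positions and Lemma 2.2 give an exact sequence
$$F_Y(A)\to F_H(A)\to\operatorname{Hom}(\Lambda^2,L)\to0.$$
Since $J$ kills $\Lambda^2$, we obtain
$$B\to F_H(A)/JF_H(A)\to\operatorname{Hom}(\Lambda^2,L)\to0.$$
The first map is injective, because its composite with the map to $U$ is injective. So the middle term has rank $2\binom n2$, as required.

**The group $Y^+$.** Let $\mathfrak r\subset(T^n)^{Y^+}$ be the radical of the form $\lambda(xy)$. It is an ideal, and $\Gamma^n$ acts on the quotient through $\Phi$. By (2),
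$$x\in\mathfrak r\iff\langle\Gamma^\mu,\partial x\rangle=0\ \text{ and }\ \pi(xT^n)=0.$$
It suffices to prove that
$$0\to B\to(T^n)^{Y^+}/\mathfrak r\to\operatorname{Hom}(B,L)\to0$$
is exact, where the last map is $x\mapsto\langle\,\cdot\,,\partial x\rangle$. Exactness at both ends follows from (6).

For the middle, it is enough by (1) to consider $x=\gamma_Y(z)$ with $\pi(\Gamma^\mu z)=0$. Put $\tau=(12)$. Then $x=\gamma_{\mathfrak S_{n-2}}(z+(12)(34)z)$. Its image under the last map of (5) is
$$a\longmapsto\pi\bigl((a+\tau a)z\bigr)=0.$$
So $x$ has the same class in $U$ as some $a_0\in A\otimes A$, and therefore $\pi((x-a_0)T^n)=0$.

Any $y\in1\otimes1\otimes T^{n-2}$ is fixed by $\tau$, so $\gamma_Y(y)\in\Gamma^\mu$. Hence
$$\pi(a_0y)=\pi(xy)=\pi(z\,\gamma_Y(y))=0.$$
Thus $a_0$ vanishes in $\Lambda^2$, that is, $a_0\in\Gamma^2$. Now $x-a_0\in\mathfrak r$, which proves exactness.

### 5.3. The Galois closure in rank 5

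Let $n=5$, and first suppose $R$ is a field. Write $\rho(X)$ for the rank of the pairing on $X\times X^\vee$. It does not depend on the order of the factors. By (6), and by (4) together with Lemma 2.2 for $A'/A$,
$$\rho(\Gamma^2\otimes\Gamma^3)=10,\qquad\rho(X_0)=30\quad\text{for }X_0=\Gamma^2\otimes A\otimes\Lambda^2.$$

Take $X=\Gamma^2\otimes\Gamma^2\otimes A$. The identity of $T^5$ induces maps $d:X\to X_0$ and $d':X_0^\vee\to X^\vee$, with $\langle dx,y\rangle=\langle x,d'y\rangle$. The cokernel of $d$ is $\Gamma^2\otimes\Lambda^3$, and $\dim[\Gamma^2\otimes\Lambda^3]=10$ by Lemma 2.2. So the composite
$$X\to\operatorname{Hom}(X^\vee,L)\to\operatorname{Hom}(X_0^\vee,L)$$
has rank at least 20. It kills $\Gamma^2\otimes\Gamma^3$, whose image in the middle term has dimension 10. Hence $\rho(\Gamma^{(2,2,1)})\ge30$.

Repeat the argument with $X=\Gamma^2\otimes T^3$. Now $d$ is surjective with kernel $\Gamma^2\otimes A\otimes\Gamma^2$. Hence $\rho(\Gamma^{(2,1,1,1)})\ge60$.

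For these two $\mu$, the submodule $\Gamma^\mu\subset(T^5)^{Y^+}$ is isotropic for $\lambda(xy)$. By (2), this form has rank at least $2\rho(\Gamma^\mu)$.

So for each of the groups
$$H=\mathfrak S_2\times\mathfrak S_2,\qquad\mathfrak S_2,\qquad\langle(12)(34)\rangle,\qquad1,$$
we have a pairing on $F_H(A)$ of rank at least $[\mathfrak S_5:H]$, whose left kernel is an ideal.

To pass to arbitrary rings, let $n\in\{4,5\}$, and let $S$ be the scheme of Gorenstein algebra structures on $\mathbb Z^n$. These algebras have embedding dimension at most 3, so $S$ is smooth over $\mathbb Z$ by (F3). By (F2), it is irreducible of relative dimension $n^2$.

On the dense étale locus, our four pairings have rank at most $[\mathfrak S_5:H]$. By semicontinuity, they have exactly this rank at every point. Since $S$ is reduced, the quotients by their left kernels are locally free and commute with base change. Every Gorenstein algebra is locally pulled back from $S$, so Lemma 2.4 applies.

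### 5.4. The remaining groups in ranks 4 and 5

Let $\mathcal G$ be the normalization of $\mathcal O_S$ in the $\mathfrak S_n$-torsor over the étale locus. By (F1) and Lemma 3.1, every codimension-one point of $S$ is either étale, or simply ramified of characteristic zero.

The map $\mathrm{GL}_n\times\operatorname{Spec}R_0\to S$ is smooth, because its source is the open set of algebra generators in $S\times\mathbb A^n$. Its image contains all points of codimension at most one. Normalization commutes with smooth base change. Lemma 2.3 therefore shows that every Gorenstein $H$-resolvent restricts to $\mathcal G^H$ on $S$. Conversely, if $\mathcal G^H$ is locally free, it is $\mathrm{GL}_n$-equivariant and descends to a Gorenstein $H$-resolvent.

We have constructed the resolvent for $H=1$ in both ranks, so $\mathcal G$ is locally free. Over $\mathbb Q$, every $\mathcal G^H$ is a direct summand of $\mathcal G$. This proves existence in case 1 of Theorem 2 over $\mathbb Q$.

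Over $\mathbb Z$, go through the subgroups of $\mathfrak S_4$ and $\mathfrak S_5$. Apart from the excluded groups, there remain the normal Klein group $K_4\le\mathfrak S_4$ and the dihedral group $D_4$ of order 8, in both ranks, and the dihedral group $D_5\le\mathfrak S_5$ of order 10.

Fix a prime $p$. For a $\mathbb Z_{(p)}[\mathfrak S_n]$-lattice $N$, consider the reflexive sheaf
$$\mathcal V(N)=(N\otimes\mathcal G)^{\mathfrak S_n}$$
on $S\otimes\mathbb Z_{(p)}$. Call $N$ *good* if $\mathcal V(N)$ is locally free. We must show that $\mathbb Z_{(p)}[\mathfrak S_n/H]$ is good. Sums and summands of good lattices are good, and so projective lattices are good. We may therefore assume that $p$ divides $|H|$.

**The group $D_5$.** At $p=2$, its permutation lattice is a summand of the one for $\langle(12)(34)\rangle$.

At $p=5$, its rational constituents are $1$, $\operatorname{sgn}$, $V_{(3,2)}$ and $V_{(2,2,1)}$. The last two have dimension 5, so they have defect zero and split off as projective summands. The group $\mathfrak A_5$ acts trivially on the rest, which is therefore a sum of summands of $\mathbb Z_{(5)}[\mathfrak S_5/\mathfrak A_5]$.

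**The groups $K_4$ and $D_4$.** Here $p=2$. Let $W$ be a $\mathbb Z_{(2)}[\mathfrak S_4]$-lattice in $V_{(2,2)}$; it is unique up to isomorphism. Then
$$\mathbb Z_{(2)}[\mathfrak S_4/K_4]\cong\mathbb Z_{(2)}[\mathfrak S_4/\mathfrak A_4]\oplus W^2,$$
and the permutation lattice for $D_4$ is a summand of this. So it suffices to show that $W_n=\operatorname{Ind}_{\mathfrak S_4}^{\mathfrak S_n}W$ is good.

Work with the universal algebra $A$ on $S$. Let $C/R_1$ be the quartic algebra $A/\mathcal O_S$ if $n=4$, and $A'/A$ if $n=5$. The resolvent $B_1$ for $\mathfrak S_2\times\mathfrak S_2$ is the quotient of $\Gamma^\mu$ by the left kernel of the pairing. By Lemma 2.2 and (4), it acts on $\bigwedge^2_{R_1}C$. Consider the map of vector bundles
$$\mathcal N=(R_1\oplus C)/R_1(-2,1)\longrightarrow B_1,\qquad(s,a)\mapsto s+a\otimes1+1\otimes a.$$

Suppose $(s,a)$ acts as zero on $\bigwedge^2C$. Then the matrix of $a$ on $C$ is diagonal, and any two diagonal entries sum to $-s$. So $a\in R_1$ and $s=-2a$. This holds after any base change, so $\mathcal N$ is a subbundle of $B_1$.

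The permutation lattice for $\mathfrak S_2\times\mathfrak S_2$ surjects onto $W_n$. The kernel of the resulting map $B_1\to\mathcal V(W_n)$ is generically $\mathcal N$, hence equals $\mathcal N$. This map is surjective in codimension one, because $\mathcal V$ is exact at étale points and in characteristic zero. By reflexivity, $\mathcal V(W_n)=B_1/\mathcal N$, which is locally free.

### 5.5. The exceptional resolvents in rank 6

Let $n=6$ and $k=\mathbb Q$. The map
$$\beta:T^6\to\operatorname{Hom}(T^6,L),\qquad\beta(x)=\pi(x\,\cdot\,),$$
is $\mathfrak S_6$-equivariant after twisting the target by the sign. So $\beta=\bigoplus_\nu\beta_\nu\otimes\operatorname{id}_{V_\nu}$.

On $\mathfrak A_4$-invariants, $\beta$ factors through $U$. There $\pi(xy)=12\lambda(xy)$ by (2), and this form is perfect on $U$ by (5). Hence $\beta_\nu$ has locally free cokernel whenever $V_\nu^{\mathfrak A_4}\ne0$.

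This applies to $\nu=(6)$, $(4,2)$, $(2,2,1,1)$ and $(1^6)$. These are all the constituents of $\mathbb Q[\mathfrak S_6/E]$, and the first two are the constituents for $\mathfrak S_3\wr\mathfrak S_2$.

For either group $H$, the image of $(T^6)^H$ in the algebra $T^6/\ker\beta$ is therefore locally free and commutes with base change. Its rank is $[\mathfrak S_6:H]$ for étale algebras, and hence for all Gorenstein algebras by (F2). Lemma 2.4 completes the proof of Theorem 2. ∎

## 6. The discriminant algebra

A *point* of a quadratic $R$-algebra $Q$ is a homomorphism $p:Q\to R$. It defines a linear form
$$\delta_p:Q/R\to R,\qquad\delta_p(x)=2p(x)-\operatorname{tr}(x).$$
We have $Q=R\oplus\ker p$, and $x^2=-\delta_p(x)x$ for $x\in\ker p$. So $(Q,p)$ is determined by $(Q/R,\delta_p)$. This gives the following lemma.

**Lemma 6.1.** *Let $Q_1,Q_2$ be quadratic $R$-algebras, with an isomorphism $Q_1/R\cong Q_2/R$. Let $R\subset R'$, and let $p_1,p_2$ be points over $R'$ with $\delta_{p_1}=\delta_{p_2}$. Then the isomorphism lifts uniquely to an isomorphism of pointed algebras over $R'$. For corresponding local generators $x_i\in Q_i$, the lift is*
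$$x_1\mapsto x_2+w,\qquad w=p_1(x_1)-p_2(x_2),\qquad2w=\operatorname{tr}x_1-\operatorname{tr}x_2.$$
*If $w\in R$, the lift is an isomorphism over $R$.*

### Proof of Theorem 3

**(a)** The scheme $S'$ of local complete intersection algebra structures on $\mathbb Z^n$ is smooth over $\mathbb Z$, since such algebras lift by lifting their equations.

On a smooth $\mathbb Z$-scheme, 2 is a nonzerodivisor and the fiber at 2 is reduced. We argue as in [BG2]. Let $x_1,x_2$ be corresponding local generators of $D$ and $\Delta$, with traces $t_1,t_2$. Equality of discriminants gives $(t_1-t_2)^2\equiv0\pmod2$. So $t_1-t_2=2w$ for a unique $w$. The map $x_1\mapsto x_2+w$ preserves trace and discriminant, hence norm. It is the unique isomorphism.

Uniqueness on $\mathrm{GL}_n\times S'$ shows that the isomorphism over $S'$ is equivariant, so it descends.

**(b)** The quadratic ring $D(\mathbb Z^n)$ has discriminant 1, so it is $\mathbb Z^2$. It has a unique point $p_0$ such that $\delta_{p_0}$ is 1 on the wedge of the standard basis. By functoriality, every full set of sections $(\phi_j)$ of $A$ gives a point $p_D$ of $D(A)$, with
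$$\delta_{p_D}(a_1\wedge\dots\wedge a_n)=\det(\phi_j(a_i)). \tag{7}$$
The same holds for $\Delta$.

Apply Lemma 6.1 with $R'=G(A)$, which contains $R$ by Lemma 2.1. Then $t_1-t_2=2w$ with $w\in G(A)$. Applying the retraction gives $t_1-t_2\in2R$. If $R$ has no 2-torsion, we conclude as in (a). Uniqueness gives gluing and naturality.

**(c)** Let $g$ be a resolvent map for $D$. Apply it to the generic $n$-tuple $y$ of elements of the split algebra over $\mathbb Z[y_{ij}]$. This gives a polynomial $P_D=p_0(g(y))$. By naturality,
$$p_D(g(a_1,\dots,a_n))=P_D(\phi_j(a_i)),\qquad2P_D=\det(y)+\operatorname{tr}g(y).$$
The polynomial $\operatorname{tr}g(y)$ is invariant under permutations of the index $j$, since these come from automorphisms of the split algebra. The same is true for $\Delta$. So $P_D-P_\Delta$ is $\mathfrak S_n$-invariant.

Choose a basis of $A$, and use the two resolvent maps to obtain generators $x_1,x_2$. Then $w$ is the value of $P_D-P_\Delta$. It is the image of an element of $\Gamma^n$, so it lies in $R$. Lemma 6.1 gives $D(A)\cong\Delta(A)$.

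By the universal property of $G(A)$, this isomorphism respects the points attached to every full set of sections. Let $\psi:A\to A_1$ be norm-preserving. The two composites $D(A)\to\Delta(A_1)$ both induce $\bigwedge^n\psi$, and both respect points over $G(A_1)$. They therefore agree over $G(A_1)$, and hence over $R$. Compatibility with base change is clear from the formula for $w$.

Finally, any isomorphism of functors preserves $p_0$, and hence all these points. So it equals the one just constructed. ∎

### Proof of Theorem 4

We recall the norm functor from [Bi2]. Write $s$ for the norm $B\to R$. Let $Q$ be a quadratic $B$-algebra, with a generator $x$ of trace $t$ and norm $h$. Then $\operatorname{Nm}Q$ has a generator $N(x)$ with
$$\operatorname{tr}N(x)=s(t),\qquad\operatorname{norm}N(x)=\left.\frac{s(t^2+zh)-s(t^2)}z\right|_{z=-4}.$$
Different generators are related by
$$N(ux+v)=s(u)N(x)+\left.\frac{s(ut+zv)-s(ut)}z\right|_{z=2}.$$
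The product $*$ is the special case $B=R^2$.

Suppose $(\phi_i)$ is a full set of sections of $B$, and $p_i:Q\to R'$ is a homomorphism extending $\phi_i$. Put $\alpha_i=p_i(x)$ and $\beta_i=\phi_i(t)-\alpha_i$. Define
$$p(N(x))=\tfrac12\Bigl(\prod_i(\alpha_i+\beta_i)+\prod_i(\alpha_i-\beta_i)\Bigr),$$
where the right side is read as an integer polynomial.

This defines a point of $\operatorname{Nm}Q$ over $R'$ that is independent of $x$. Indeed, since $s=\prod\phi_i$, both assertions are polynomial identities over $\mathbb Z$ in $\alpha_i,\beta_i,\phi_i(u),\phi_i(v)$. They follow directly from the formulas above after inverting 2. Moreover,
$$\delta_p(N(x))=\prod_i\delta_{p_i}(x). \tag{8}$$

Now put $Q_1=\Delta(C/R)$ and $Q_2=\Delta(B/R)^{*m}*\operatorname{Nm}\Delta(C/B)$.

Form $G(B)$, with its sections $\phi_i$, and then successively the closures of the algebras $C\otimes_{B,\phi_i}G(B)$. By Lemma 2.1, the resulting ring $R'$ contains $R$. Over $R'$, each $C\otimes_{B,\phi_i}R'$ has a full set of sections $(\psi_{ij})_j$. By transitivity of norms, all the $\psi_{ij}$ together form a full set of sections of $C/R$. We obtain points $p_1,p_2$ of $Q_1,Q_2$ over $R'$.

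Locally on $R$, choose an $R$-basis $(b_a)$ of $B$ and a $B$-basis $(c_l)$ of $C$. Order the $R$-basis $(b_ac_l)$ of $C$ lexicographically. The resolvent maps and $N$ then give generators $x_1\in Q_1$ and $x_2\in Q_2$.

Changing the bases by $g\in\mathrm{GL}_n(R)$ and $g'\in\mathrm{GL}_m(B)$ multiplies both generators, modulo $R$, by $\det(g)^m\,s(\det g')$. So $x_1\mapsto x_2$ defines a canonical isomorphism $Q_1/R\cong Q_2/R$.

Put $u_{ia}=\phi_i(b_a)$ and $v_{ijl}=\psi_{ij}(c_l)$. The matrix $(u_{ia}v_{ijl})$, with rows $(i,j)$ and columns $(a,l)$, is the product of a block-diagonal matrix and $u\otimes I_m$. Hence
$$\det(u_{ia}v_{ijl})=\det(u)^m\prod_i\det(v_{ijl})_{j,l}.$$
By (7) and (8), this says that $\delta_{p_1}=\delta_{p_2}$.

It remains to show that $w=p_1(x_1)-p_2(x_2)$ lies in $R$. By construction, $w$ is the value of an integer polynomial $W(u,v)$. The polynomial $2W$ is the difference of the traces of the two generators:
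$$2W=\operatorname{perm}(u_{ia}v_{ijl})-\operatorname{perm}(u)^m\prod_i\operatorname{perm}(v_{ijl})_{j,l},$$
where $\operatorname{perm}$ denotes the permanent. So $W$ is invariant under $\mathfrak S_m\wr\mathfrak S_n$ acting on the indices $(i,j)$. In other words,
$$W\in(P^{\otimes n})^{\mathfrak S_n},\qquad P=\mathbb Z[u_1,\dots,u_n]\otimes\bigl(\mathbb Z[v_1,\dots,v_m]^{\otimes m}\bigr)^{\mathfrak S_m}.$$

Map $P$ to $B$ using $u_a\mapsto b_a$, $v_l\mapsto c_l$ and $\Phi_{C/B}$. Then $w$ is obtained by applying $\Phi_{B/R}$ to the image of $W$ in $(B^{\otimes n})^{\mathfrak S_n}$. Thus $w\in R$, and Lemma 6.1 gives the isomorphism. It does not depend on the bases, so it glues and commutes with base change. ∎
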